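\documentclass[12pt]{amsproc}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\Wa}{W^{\mathrm{alg}}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
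\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Wasserstein isometry theorems]{Algebraic Wasserstein isometry theorems without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the finiteness assumptions from the isometry theorems relating algebraic and combinatorial Wasserstein distances. For any measure on any totally ordered set, the path metric of Bubenik, Scott, and Stanley equals the $1$-Wasserstein distance on all countable direct sums of interval modules. Over the real line, the algebraic $p$-Wasserstein distance of Skraba and Turner equals the $p$-Wasserstein distance on all direct sums of interval modules, and the same holds for every symmetric norm. For modules that have a countable persistence diagram but need not have an interval decomposition, the equality remains true for $1<p\le\infty$ and fails for $p=1$. The positive part of this statement comes from an analogue of the Weyl--von Neumann theorem for persistence modules.
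\end{abstract}

\maketitle

\section{Introduction}

Two one-parameter persistence modules can be compared by matching their bars, or by connecting them with morphisms whose kernels and cokernels are small. An isometry theorem says that the two methods give the same distance. The known theorems of this kind assume that the modules themselves are small: they are q-tame in the case of the bottleneck distance~\cite{CdSGO}, and have finite total persistence in the case of the Wasserstein distances~\cite{BSS,ST}. The proofs approximate such modules by finite or locally finite direct sums of interval modules. We show that these assumptions are unnecessary, and we find the point at which the isometry does break down.

Let $P$ be a totally ordered set with a measure $\mu$ for which intervals are measurable. Bubenik, Scott, and Stanley~\cite{BSS} give a module $X$ the weight $\int_P\dim X\,d\mu$. Their \emph{path metric} $d_\mu(M,N)$ is the infimum, over zigzags of morphisms from $M$ to $N$, of the total weight of all kernels and cokernels. For direct sums of interval modules there is also the $1$-Wasserstein distance
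\[
W_1^\mu(M,N)=\inf\sum_a\mu(M_a\sd N_a),
\]
where $M\cong\bigoplus_aM_a$, $N\cong\bigoplus_aN_a$, and each summand is an interval or is empty. The $W_1$ isometry theorem of~\cite{BSS} identifies these two distances when $P\subseteq\R$, the measure of an interval is its length, and $\dim M$ and $\dim N$ are integrable. Our first result drops all three hypotheses.

\begin{theorem}[Theorem~\ref{thm:W1}]
For every totally ordered set $P$ and every such measure $\mu$, we have $d_\mu(M,N)=W_1^\mu(M,N)$ for all countable direct sums of interval modules $M$ and $N$.
\end{theorem}

Here $\mu$ need not be $\sigma$-finite, $M$ and $N$ may be infinite-dimensional at every index, and the zigzags may pass through modules with no interval decomposition. The statement is false for every connected poset that is not totally ordered (Example~\ref{ex:poset}). It is also false for uncountable sums (Example~\ref{ex:singletons}), because the weight detects modules all of whose bars have length zero.

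Over $\R$ we can use weights that ignore such modules. Let $\Phi$ be a symmetric norm on sequences, for example an $\ell^p$ norm. We define a weight $w_\Phi$ on \emph{all} modules over $\R$ which, on a direct sum of intervals, is $\Phi$ of the family of lengths (Definition~\ref{def:weight}). Following Skraba and Turner~\cite{ST}, put
\[
\Wa_\Phi(M,N)=\inf\,w_\Phi(\coker f\oplus\coker g\oplus\ker f\oplus\ker g),
\]
the infimum being over spans $M\xleftarrow{f}Z\xrightarrow{g}N$. Let $W_\Phi(M,N)$ be the infimum, over matchings of persistence diagrams, of $\Phi$ applied to the distances by which the endpoints move.

\begin{theorem}[Theorem~\ref{thm:isometry}]
For every symmetric norm $\Phi$, we have $\Wa_\Phi(M,N)=W_\Phi(M,N)$ for all direct sums of interval modules $M$ and $N$ over $\R$, of any cardinality.
\end{theorem}

We control the two kernels and two cokernels separately. As a result we also obtain a combinatorial formula for the path metric of $w_\Phi$, and the equality of the interleaving and bottleneck distances for all direct sums of interval modules (Corollary~\ref{cor:interleaving}).

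Finally we remove the interval decomposition. Say that a module \emph{has a countable diagram} if it is at interleaving distance zero from a countable direct sum of interval modules. The distance $W_\Phi$ is well defined for such modules. We show that they include all q-tame modules and all modules over $[0,\infty)$ whose vector spaces have countable dimension (Corollary~\ref{cor:class}).

\begin{theorem}[Theorem~\ref{thm:threshold}]
On modules with a countable diagram, $W_\Phi\le\Wa_\Phi$. Equality holds for all such modules if and only if $\Phi$ is not equivalent to the $\ell^1$ norm. In particular, it holds for $\ell^p$ exactly when $1<p\le\infty$.
\end{theorem}

For $p=1$ we construct a module with a countable diagram that is at infinite algebraic distance from every direct sum of interval modules (Proposition~\ref{prop:obstruction}).

\subsubsection*{Open questions}

Our $W_1$ theorem compares integrals, and we do not know whether it has a pointwise form. Given a zigzag between countable direct sums of interval modules, can the bars be paired so that each $t$ lies in no more of the sets $M_a\sd N_a$ than the total dimension of the kernels and cokernels at $t$? We also do not know which invariants, in addition to the diagram, determine the algebraic $1$-Wasserstein distance between modules that have no interval decomposition.

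\subsubsection*{Related work}

Apart from~\cite{BSS}, the closest result is due to Skraba and Turner. They introduced $\Wa_\Phi$ for the $\ell^p$ norms and identified it with $W_\Phi$ for pointwise finite-dimensional modules of finite total $p$-persistence; this appears in the earlier arXiv versions of~\cite{ST}. For finite barcodes, Agerberg, Guidolin, Ren, and Scolamiero~\cite{AGRS} show that a monomorphism or epimorphism can be replaced by a bar-to-bar morphism without increasing the $p$-norm of its cokernel or kernel. Proposition~\ref{prop:finite} is a variant of this for rank functions, and it rests on the idea behind the induced matchings of Bauer and Lesnick~\cite{BL}. Amplitudes, and the reduction of zigzags to spans, come from~\cite{GNOW,SCLRO}. The isometry theorem for the interleaving distance is known for q-tame modules~\cite{Lesnick,CdSGO,BL}; see~\cite{Moy} for a recent proof. Ephemeral modules were studied in~\cite{CCdS}.

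A compactness argument for matchings appears in~\cite{CdSGO}. In ours, partners may escape to cluster points away from the diagonal, and we recover them by shifting along rapidly convergent sequences, as one does for diagonal operators. The reduction to countable barcodes uses a device of Kaplansky~\cite{Kaplansky}. Section~\ref{sec:general} is modeled on operator theory. By the Weyl--von Neumann theorem and its extension by Kuroda~\cite{Kuroda}, a self-adjoint operator on a separable Hilbert space becomes diagonal after a perturbation that is small in any given symmetric norm not equivalent to the trace norm. By the Kato--Rosenblum theorem this fails for the trace norm; see~\cite[Chapter X]{Kato}. We use none of these theorems, but the count in Lemma~\ref{lem:split} follows the classical proof.

\subsubsection*{Outline of the paper}

Section~\ref{sec:background} fixes notation and recalls the facts we need. In Section~\ref{sec:weights} we construct the weights $w_\Phi$. In Section~\ref{sec:matchings} we produce matchings over finite indexing sets and take limits of matchings. The three theorems above are proved in Sections~\ref{sec:W1}, \ref{sec:symmetric}, and~\ref{sec:general}, respectively. Section~\ref{sec:examples} examines the hypotheses that remain in the first of them.

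\section{Background}\label{sec:background}

This section collects definitions and a few elementary lemmas.

\subsection{Persistence modules}

Fix a field $K$. A \emph{module} over a poset $P$ is a functor $X$ from $P$ to $K$-vector spaces of arbitrary dimension. Write $X_t$ for its values, $X_{s,t}$ for its structure maps, and $\rk_X(s,t)\in\{0,1,\dots,\infty\}$ for the rank of $X_{s,t}$. Except in Example~\ref{ex:poset}, $P$ is totally ordered. We identify an interval, that is, a nonempty convex subset of $P$, with its interval module, and the empty set with $0$. A module is \emph{decomposable} if it is a direct sum of interval modules, which are called its \emph{bars}.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item The bars of a decomposable module are unique up to reindexing~\cite{Azumaya}.
\item Every module over $\N$, and hence every module over a finite totally ordered set, is decomposable~\cite{Webb}.
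\item Every pointwise finite-dimensional module over $\R$ is decomposable~\cite{CB}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:rank}
If $0\to A\to B\to C\to0$ is exact and $s\le t\le u$, then
\[
\rk_A(s,t)+\rk_C(s,t)\le\rk_B(s,t),\qquad \rk_B(s,u)\le\rk_C(s,t)+\rk_A(t,u).
\]
\end{lemma}

\begin{proof}
The space $V=\im B_{s,t}$ maps onto $\im C_{s,t}$ with kernel $V\cap A_t$. This kernel contains $\im A_{s,t}$, and its image in $B_u$ lies in $\im A_{t,u}$.
\end{proof}

\subsection{Spans}

The \emph{defects} of a span $\sigma\colon M\xleftarrow{f}Z\xrightarrow{g}N$ are
\[
C_1(\sigma)=\coker f,\quad C_2(\sigma)=\coker g,\quad C_3(\sigma)=\ker f,\quad C_4(\sigma)=\ker g.
\]
We regard a morphism in either direction as a span with one identity leg.

\begin{lemma}\label{lem:compose}
Given spans $\sigma$ from $M$ to $N$ and $\sigma'$ from $N$ to $Q$, there is a span $\sigma''$ from $M$ to $Q$ such that each $C_i(\sigma'')$ is an extension, in one order or the other, of a subquotient of $C_i(\sigma)$ and a subquotient of $C_i(\sigma')$.
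\end{lemma}

\begin{proof}
Write $\sigma'\colon N\xleftarrow{f'}Z'\xrightarrow{g'}Q$ and form the pullback $Z\times_NZ'$. Its projection $p$ to $Z$ has $\ker p\cong\ker f'$, and $\coker p$ embeds in $\coker f'$. Apply the kernel--cokernel exact sequence to $fp$. The other leg is symmetric.
\end{proof}

A subspan $M'\leftarrow Z'\to N'$ of $\sigma$ is \emph{strict} if $f(Z)\cap M'=f(Z')$ and $g(Z)\cap N'=g(Z')$. The condition on $f$ holds at $t$ whenever
\begin{equation}\label{eq:strict}
Z'_t=f_t^{-1}(M'_t)\qquad\text{or}\qquad f_t(Z'_t)=M'_t.
\end{equation}

\begin{lemma}\label{lem:strict}
Let $\sigma_{<\lambda}\subseteq\sigma_{\le\lambda}$ be strict subspans of $\sigma$, indexed by a totally ordered set, with $\sigma_{\le\lambda}\subseteq\sigma_{<\lambda'}$ whenever $\lambda<\lambda'$. Put $\sigma_\lambda=\sigma_{\le\lambda}/\sigma_{<\lambda}$. Then $\sum_\lambda\rk_{C_i(\sigma_\lambda)}\le\rk_{C_i(\sigma)}$ for each $i$.
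\end{lemma}

\begin{proof}
Strictness of $\sigma'\subseteq\sigma$ says that the connecting maps in the snake lemma vanish. So $0\to C_i(\sigma')\to C_i(\sigma)\to C_i(\sigma/\sigma')\to0$ is exact. Moreover, $\sigma'$ is strict in every subspan containing it. Hence any finitely many of the $C_i(\sigma_\lambda)$ occur as distinct successive quotients in a finite filtration of $C_i(\sigma)$. Apply Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Path metrics}

As in~\cite{BSS}, a metric may take the value $\infty$ and may vanish on nonisomorphic objects. Given a weight $w$ on modules, the \emph{cost} of a zigzag is the sum of $w(\ker f)+w(\coker f)$ over its morphisms $f$. The \emph{path metric} $d_w(M,N)$ is the infimum of the costs of the zigzags from $M$ to $N$. A weight is an \emph{amplitude}~\cite{GNOW} if $w(0)=0$ and
\[
\max(w(A),w(C))\le w(B)\le w(A)+w(C)
\]
for every exact sequence $0\to A\to B\to C\to0$.

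Whenever $P$ carries a measure $\mu$, we assume that intervals are measurable. We write $d_\mu$ for the path metric of the weight $\int\dim X\,d\mu$, using zigzags whose kernels and cokernels have integrable dimension functions. In the notation of~\cite{BSS}, $d_\mu$ is $d_{\mu\circ\dim}$ and $W_1^\mu$ is $W_1(d_{\mu\circ\dim})$. A family $(M_a,N_a)$ as in the definition of $W_1^\mu$ is a \emph{pairing} of the bars.

\subsection{Symmetric norms}

A \emph{symmetric norm} $\Phi$ is a norm on finitely supported real sequences that is invariant under permutations and sign changes, with $\Phi(1,0,0,\dots)=1$. For an arbitrary family $x=(x_a)$ in $[0,\infty]$, let $\Phi(x)$ be the supremum of $\Phi$ over the finite subfamilies, and $\infty$ if some entry is infinite. Then $\norm{x}_\infty\le\Phi(x)\le\norm{x}_1$. In subscripts we abbreviate the $\ell^p$ norm to $p$.

Taking the supremum only over subfamilies of size at most $k$ gives a symmetric norm $\Phi^{(k)}\le k\norm{\cdot}_\infty$. For the $\ell^1$ norm we denote it by $\kappa_k$. For $r\ge0$ put $\tau_x(r)=\sum_a(x_a-r)_+$. Then
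\begin{equation}\label{eq:legendre}
\kappa_k(x)=\inf_{r\ge0}\,\bigl(kr+\tau_x(r)\bigr);
\end{equation}
for bounded $x$ the infimum is attained at the $k$th term of the decreasing rearrangement. Ky Fan's dominance theorem~\cite[Chapter IV]{Bhatia}, applied to finite subfamilies, gives
\begin{equation}\label{eq:fan}
\kappa_k(x)\le\kappa_k(y)\text{ for all }k\quad\Longrightarrow\quad\Phi(x)\le\Phi(y).
\end{equation}

Let $1^k$ be the sequence of $k$ ones. By subadditivity, $\Phi(1^k)/k$ converges to its infimum $c$, and averaging over permutations gives $\Phi\ge c\norm{\cdot}_1$. Thus $\Phi$ is not equivalent to the $\ell^1$ norm if and only if $\Phi(1^k)=o(k)$.

\subsection{Diagrams and matchings}\label{sec:diagrams}

Let $\HH$ be the set of points $(b,d)\in[-\infty,\infty)\times(-\infty,\infty]$ with $b\le d$. Give it the distance $\abs{b-b'}+\abs{d-d'}$, where equal infinite coordinates have difference $0$. The \emph{type} of a point records which coordinates are infinite. A \emph{diagram} is an indexed family of off-diagonal points of $\HH$. The diagram of a decomposable module over $\R$ consists of the points $(\inf I,\sup I)$ for its bars $I$ of positive length.

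A \emph{matching} between diagrams $D$ and $D'$ is a family $\pi$ of pairs of points of $\HH$ whose off-diagonal first entries enumerate $D$ and whose off-diagonal second entries enumerate $D'$. A pair $((b,d),(b',d'))$ has four \emph{displacement intervals},
\[
\Delta_1=(b,b'],\quad\Delta_2=(b',b],\quad\Delta_3=(d,d'],\quad\Delta_4=(d',d],
\]
where $(u,v]=\{t\in\R:u<t\le v\}$ may be empty. Let $\delta_i(\pi)$ be the family of lengths of the intervals $\Delta_i$, and let $\delta(\pi)$ be the union of these four families. Define
\[
W_\Phi(D,D')=\inf_\pi\Phi(\delta(\pi)).
\]
We use the same notation for decomposable modules. Thus $W_p$ is the usual $p$-Wasserstein distance with the $\ell^p$ norm on the plane, and $W_\infty$ is the bottleneck distance.

The displacement intervals of a pair cover $(b,d]\sd(b',d']$, and they partition it if the two intervals meet. If the intervals do not meet, pairing each with a nearest diagonal point gives total displacement equal to the sum of their lengths. Hence $W_1=W_1^{\Leb}$, as observed in~\cite{BSS}.

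Matchings $\pi_j$ between consecutive terms of a finite or infinite sequence of diagrams $D_j$ can be glued. Link two pairs when they share a member of some $D_j$, and wherever a maximal linked chain begins or ends on the diagonal, extend it by repeating that diagonal point. We call the resulting sequences $(x^j)$ \emph{threads}. For each $j$, the pairs $(x^j,x^{j+1})$ are those of $\pi_j$ together with some pairs of equal diagonal points. In particular, $W_\Phi$ satisfies the triangle inequality.

\subsection{Interleavings and ephemeral modules}\label{sec:interleavings}

For a module $X$ over $\R$, let $X(r)_t=X_{t+r}$. An \emph{$r$-interleaving} consists of morphisms $M\to N(r)$ and $N\to M(r)$ whose composites are the structure maps. The infimum of such $r$ is the \emph{interleaving distance} $d_I(M,N)$. Call $X$ \emph{$r$-trivial} if $X_{t,t+r}=0$ for all $t$.

The morphisms of an $r$-interleaving have $2r$-trivial kernels and cokernels. Conversely, if $\alpha\colon M\to N$ has $r$-trivial kernel and cokernel, there is a morphism $\beta\colon N\to M(2r)$ whose two composites with $\alpha$ are structure maps (compare~\cite{BL}). To define $\beta$, move an element forward by $r$, lift it to $M$, and move it forward by $r$ again. We call $\beta$ the \emph{approximate inverse} of $\alpha$. It shows that $d_I(M,N)\le2r$.

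A module is \emph{ephemeral} if it is $r$-trivial for all $r>0$. Put $X^-_t=\colim_{s<t}X_s$. The functor $X\mapsto X^-$ is exact, preserves direct sums, annihilates ephemeral modules, and sends an interval with ends $b\le d$ to $(b,d]$. The natural map $X^-\to X$ has ephemeral kernel and cokernel.

\section{Weights from symmetric norms}\label{sec:weights}

Kernels and cokernels of morphisms between decomposable modules need not be decomposable. In this section we therefore define our weights using ranks alone. All modules are over $\R$.

For $s\le t$ and $r\ge0$, let
\[
\rho_X(s,t)=\sup_{s'<s,\ t'>t}\rk_X(s',t'),\qquad\tau_X(r)=\int_\R\rho_X(t,t+r)\,dt.
\]
The function $\rho_X$ is lower semicontinuous, so the integral exists. It depends only on the restriction of $X$ to $\Q$, it is additive on finite direct sums, and $\rho_{X^-}=\rho_X$. The function $\tau_X$ is nonincreasing.

\begin{definition}\label{def:weight}
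Put $\kappa_0(X)=0$ and $\kappa_k(X)=\inf_{r\ge0}(kr+\tau_X(r))$ for $k\ge1$. If $\tau_X$ is identically infinite, let $w_\Phi(X)=\infty$. Otherwise $\kappa_k(X)$ is finite, concave, and nondecreasing in $k$. The numbers $\ell_k(X)=\kappa_k(X)-\kappa_{k-1}(X)$ then form a nonincreasing nonnegative sequence $\ell(X)$, and we let $w_\Phi(X)=\Phi(\ell(X))$.
\end{definition}

Since $\tau_X$ is nonincreasing, for every $r>0$ we have
\begin{equation}\label{eq:min}
\kappa_k(X)\ge\min(kr,\tau_X(r)).
\end{equation}

\begin{lemma}\label{lem:weight}
Let $X$ be a module and let $x$ be a family in $[0,\infty]$.
\begin{enumerate}
\item If $\tau_x\le\tau_X$, then $\Phi(x)\le w_\Phi(X)$.
\item If $X$ is decomposable with bar lengths $x$, then $w_\Phi(X)=\Phi(x)$.
\item If $r>w_\Phi(X)$, then $X$ is $r$-trivial. If $X$ is $r$-trivial, then $\tau_X(r)=0$ and $w_\infty(X)\le r$. Moreover, $w_\Phi(X)=0$ if and only if $X$ is ephemeral.
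\item We have $w_1(X)=\tau_X(0)$. If this is finite, then $\dim X^-_t=\rho_X(t,t)\le\dim X_t$ for almost all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \eqref{eq:legendre} and \eqref{eq:fan}. In (2), $\rho_X(t,t+r)$ counts the bars whose ends satisfy $b<t<d-r$. Integrating gives $\tau_X(r)=\tau_x(r)$, both sides being infinite if uncountably many bars are longer than $r$.

For (3), if $X_{s,t}\ne0$ then $\tau_X(r)\ge t-s-r$ for all $r$, so $w_\Phi(X)\ge\kappa_1(X)\ge t-s$. The remaining claims follow from the definitions.

For (4), we have $w_1(X)=\lim_k\kappa_k(X)\le\tau_X(0)$. The reverse inequality follows from \eqref{eq:min}, because $\rho_X(t,t+r)$ increases to $\rho_X(t,t)$ as $r$ decreases to $0$. A structure map from before $t$ to after $t$ factors through both $X_t^-$ and $X_t$, so $\rho_X(t,t)$ is at most the dimension of each. If $k$ independent elements of $X^-_t$ come from $X_s$, then $\rho_X(u,u)\ge k$ for $s<u<t$. Thus $\dim X_t^-\le\liminf_n\rho_X(t-\frac1n,t-\frac1n)$. By Fatou's lemma, the right side has integral at most $\int\rho_X(t,t)\,dt$. If this is finite, the claimed equality holds almost everywhere.
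\end{proof}

\begin{proposition}\label{prop:amplitude}
The weight $w_\Phi$ is an amplitude. If $X$ is the colimit of a sequence of modules $X^n$, then $w_\Phi(X)\le\liminf_nw_\Phi(X^n)$.
\end{proposition}

\begin{proof}
Let $0\to A\to B\to C\to0$ be exact. By Lemma~\ref{lem:rank}, $\tau_A,\tau_C\le\tau_B$, so \eqref{eq:fan} gives monotonicity. For $\eta>0$, the second inequality of that lemma, with middle index $t+r+\eta$, gives
\[
\rho_B(t,t+r+r'+2\eta)\le\rho_C(t,t+r)+\rho_A(t+r+2\eta,t+r+r'+2\eta).
\]
Therefore
\begin{equation}\label{eq:convolution}
\tau_B(r+r'+2\eta)\le\tau_C(r)+\tau_A(r').
\end{equation}
It follows that $\kappa_k(B)\le\kappa_k(A)+\kappa_k(C)$. When finite, the right side is $\kappa_k(\ell(A)+\ell(C))$. Now \eqref{eq:fan} and the triangle inequality for $\Phi$ give subadditivity.

For the second claim, assume that the lower limit $c$ is finite. Pass to a subsequence along which $w_\Phi(X^n)\to c$ and each $\ell_k(X^n)$ converges to some $z_k$. Then $\Phi(z)\le c$. We have $\rk_X\le\liminf\rk_{X^n}$, so $\tau_X\le\liminf\tau_{X^n}$ by Fatou's lemma. Fix $k$ and choose $r_n$ with $kr_n+\tau_{X^n}(r_n)\le\kappa_k(X^n)+1/n$. Along a further subsequence, $r_n$ converges to some $r$. For $r'>r$ we obtain
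\[
\kappa_k(X)\le kr'+\liminf_n\tau_{X^n}(r_n)\le\kappa_k(z)+k(r'-r).
\]
Hence $\kappa_k(X)\le\kappa_k(z)$ for all $k$, and $w_\Phi(X)\le c$.
\end{proof}

Recall that $\Wa_\Phi(M,N)=\inf_\sigma w_\Phi(\bigoplus_iC_i(\sigma))$, where $\sigma$ ranges over all spans from $M$ to $N$.

\begin{lemma}\label{lem:metrics}
The function $\Wa_\Phi$ is a metric, and
\[
\Wa_\Phi(M,N)\le d_{w_\Phi}(M,N)=\inf_\sigma\sum_{i=1}^4w_\Phi(C_i(\sigma)).
\]
If $\Wa_\Phi(M,N)=0$, then $d_I(M,N)=0$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:compose}, whichever the order of the extension, \eqref{eq:convolution} gives $\tau_{C_i(\sigma'')}(r+r'+2\eta)\le\tau_{C_i(\sigma)}(r)+\tau_{C_i(\sigma')}(r')$. Summing over $i$ and arguing as after \eqref{eq:convolution} proves the triangle inequality. The displayed formula follows from Lemma~\ref{lem:compose} and Proposition~\ref{prop:amplitude}. The last claim follows from Lemma~\ref{lem:weight}(3) and Section~\ref{sec:interleavings}.
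\end{proof}

\section{Matchings and their limits}\label{sec:matchings}

A large module cannot in general be approximated by finitely many of its bars. We restrict the indexing set instead. This section provides matchings over finite indexing sets and a way of passing to the limit.

\subsection{Finite indexing sets}

An interval in $T=\{1,\dots,n\}$ has the form $(b,d]\cap\Z$ for unique integers $0\le b<d\le n$. The points $(b,d)$ given by the bars of a module over $T$ form its diagram.

\begin{proposition}\label{prop:finite}
Let $\sigma$ be a span from $M$ to $N$ over $T$. There is a matching of the diagrams of $M$ and $N$, with all coordinates in $\{0,\dots,n\}$, such that for each $i$ and all $s\le t$ in $T$, at most $\rk_{C_i(\sigma)}(s,t)$ pairs have $s,t\in\Delta_i$.
\end{proposition}

\begin{proof}
We use the fact that two finite flags in a vector space of any dimension have a common adapted basis.

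First consider $X\subseteq Y$ with quotient $C$. Let $Y^j$ be the sum of the bars $(b,d]$ of $Y$ with $d\le j$, and likewise for $X$. For $t\le j$ we have $Y^j_t=\ker Y_{t,j+1}$, where $Y_{n+1}=0$. So $X^j=X\cap Y^j$. Hence $X^j/X^{j-1}$ embeds in $Y^j/Y^{j-1}$, and the cokernels $C^j$ are the successive quotients of a filtration of $C$. The structure maps of $Y^j/Y^{j-1}$ are injective up to the index $j$, so this module and its submodule are given by two flags in the space at $j$. Each vector of a common adapted basis gives a bar $(b,j]$ of $Y$ and a possibly empty bar $(m,j]$ of $X$, with $b\le m\le j$. The module $C^j$ is the direct sum of the intervals $(b,m]$. We obtain a matching of $Y$ with $X$ by pairs $((b,j),(m,j))$. By Lemma~\ref{lem:rank}, at most $\rk_C(s,t)$ of them have $s,t\in(b,m]$.

Next consider an epimorphism $Y\to X$ with kernel $C$. Now let $Y^j$ be the submodule generated by $Y_1,\dots,Y_j$, and likewise for $X$. Then $Y^j$ maps onto $X^j$, so the kernels of the epimorphisms $Y^{m+1}/Y^m\to X^{m+1}/X^m$ are the successive quotients of the filtration $C\cap Y^j$. The source and target of this epimorphism are given by two flags of kernels in $(Y^{m+1}/Y^m)_{m+1}$. A common adapted basis gives a matching of $Y$ with $X$ by pairs $((m,e),(m,d))$ with $m\le d\le e$. At most $\rk_C(s,t)$ of them have $s,t\in(d,e]$.

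Apply these two constructions to
\[
M\supseteq\im f\twoheadleftarrow Z\twoheadrightarrow\im g\subseteq N
\]
and glue. Each thread has the form $(b,d),(m,d),(m,e),(m,d'),(b',d')$, with $b,b'\le m$ and $d,d'\le e$. Its first and last points satisfy $\Delta_1\subseteq(b,m]$, $\Delta_2\subseteq(b',m]$, $\Delta_3\subseteq(d,e]$, and $\Delta_4\subseteq(d',e]$. These pairs form the required matching.
\end{proof}

\subsection{Limits of matchings}

A limit of matchings need not be a matching, since the partners of one point can run through infinitely many points of the other diagram. The next lemma repairs this at arbitrarily small cost.

\begin{lemma}\label{lem:limit}
Let $\pi_n$ be matchings between countable diagrams $D$ and $D'$, in which a member of $D$ is paired with a member of $D'$ only if they have the same type. After passing to a subsequence, there is a family $\pi$ of pairs of points of $[-\infty,\infty]^2$ with the following properties.
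\begin{enumerate}
\item Every finite subfamily of $\pi$ is the limit of subfamilies of $\pi_n$ of the same size.
\item If each displacement interval of $\pi$ has finite length, then for every $\eps>0$ the entries of $\pi$ can be moved by a total distance less than $\eps$ so as to give a matching between $D$ and $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Members of a diagram are distinguished by their indices. For a member $x$ of $D$ or $D'$, let $x^n$ be its partner in $\pi_n$. By a diagonal argument we may assume that each sequence $x^n$ converges in $[-\infty,\infty]^2$ to a point $x^\infty$, and that for large $n$ its terms are
\begin{enumerate}
\item[(i)] one fixed member of the other diagram, or
\item[(ii)] diagonal points, or
\item[(iii)] pairwise distinct members of the other diagram.
\end{enumerate}
Let $\pi$ consist of the pairs $(x,x^\infty)$ for all $x\in D$, and the pairs $(y^\infty,y)$ for those $y\in D'$ not in case (i). Two distinct pairs of $\pi$ come from distinct pairs of $\pi_n$ for large $n$, which proves (1).

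Under the hypothesis of (2), each $x^\infty$ lies in $\HH$ and has the type of $x$. In case (iii) the $x^n$ have this type too, so their distance to $x^\infty$ tends to zero. The second entries of $\pi$ therefore consist of each member of $D'$ exactly once, some diagonal points, and countably many extra points $z_j$, each of whose metric neighborhoods contains infinitely many members of $D'$.

Choose, one at a time, pairwise distinct members $y_{j,m}$ of $D'$, for all $j$ and all $m\ge1$, so that the distances from $y_{j,m}$ to $z_j$ have sum less than $\eps/4$. Replace the entry $z_j$ by $y_{j,1}$, and the entry $y_{j,m}$ by $y_{j,m+1}$. This removes the extra points, each member of $D'$ still occurs once, and the total movement is less than $\eps/2$. Do the same for the first entries.
\end{proof}

\begin{corollary}\label{cor:sup}
For countable diagrams, $W_\Phi(D,D')=\sup_kW_{\Phi^{(k)}}(D,D')$. In particular, if $W_\infty(D,D')=0$ then $W_\Phi(D,D')=0$.
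\end{corollary}

\begin{proof}
Let $c$ be the supremum. Clearly $c\le W_\Phi(D,D')$, so we may assume that $c$ is finite. Choose $\pi_n$ with $\Phi^{(n)}(\delta(\pi_n))\le c+1/n$. These matchings preserve types, so Lemma~\ref{lem:limit} applies. The length of a displacement interval is a lower semicontinuous function of the pair. Hence part (1) gives $\Phi(\delta(\pi))\le c$. Since $\Phi\le\norm{\cdot}_1$, part (2) gives $W_\Phi(D,D')\le c+\eps$ for every $\eps>0$.
\end{proof}

\begin{lemma}\label{lem:complete}
The space of countable diagrams is complete for $W_\Phi$.
\end{lemma}

\begin{proof}
It suffices to treat diagrams $D_n$ joined by matchings with $\Phi(\delta(\pi_n))\le2^{-n}$. Glue these matchings. Each thread $(x^n)$ converges to a point $x^\infty$ of $\HH$, and the off-diagonal limits form a countable diagram $D$. The pairs $(x^n,x^\infty)$ match $D_n$ with $D$. The triangle inequality on finite sets of threads gives $W_\Phi(D_n,D)\le2^{1-n}$.
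\end{proof}

\section{The $W_1$ isometry theorem for arbitrary measures}\label{sec:W1}

In this section $P$ is any totally ordered set. We first treat finite measures and then reduce to that case. For a span $\sigma$ put $h_\sigma(t)=\sum_i\dim C_i(\sigma)_t$. This function need not be measurable, so we use the lower integral $\int_*$, the supremum of the integrals of the nonnegative measurable minorants. The lower integral is superadditive.

\begin{lemma}\label{lem:finite-measure}
Let $\nu$ be a finite measure on $P$, and let $\sigma$ be a span between decomposable modules $M$ and $N$ with countably many bars. Then $W_1^\nu(M,N)\le\int_*h_\sigma\,d\nu$.
\end{lemma}

\begin{proof}
Write $c$ for the lower integral. Express each bar as $I=L'\setminus L$ with $L\subseteq L'$ lower sets of $P$, and let $\mathcal L$ be the countable collection of lower sets that occur. Put $\hat I=(\nu(L),\nu(L')]\subseteq\R$. Since lower sets are nested, $\Leb(\hat I\sd\hat J)=\nu(I\sd J)$. Let $D$ and $D'$ be the diagrams formed by the nonempty intervals $\hat I$ for $M$ and $N$. By Section~\ref{sec:diagrams}, $W_1^\nu(M,N)=W_1(D,D')$. By Corollary~\ref{cor:sup}, it is enough to show that $W_{\kappa_k}(D,D')\le c$ for each $k$.

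Fix $n\ge1$ and sort $\mathcal L$ into finitely many groups according to the value of $\lfloor n\nu(L)\rfloor$. Each group is a countable chain, so the measures of its intersection and its union differ by at most $1/n$. These intersections and unions cut $P$ into finitely many intervals $Q_j$. Choose $t_j\in Q_j$ at which $h_\sigma$ is smallest, and let $\nu'$ have mass $\nu(Q_j)$ at $t_j$ for each $j$. Then $\abs{\nu'(L)-\nu(L)}\le1/n$ for $L\in\mathcal L$. Consequently $\nu$ and $\nu'$ differ by at most $4/n$ on $I\sd J$, whenever each of $I$ and $J$ is a bar or is empty.

Apply Proposition~\ref{prop:finite} to the restriction of $\sigma$ to $\{t_j\}$, and pair with zero the bars that miss this set. We obtain a pairing in which $t_j$ lies in at most $h_\sigma(t_j)$ of the sets $M_a\sd N_a$. Hence
\[
\sum_a\nu'(M_a\sd N_a)\le\sum_j\nu(Q_j)h_\sigma(t_j)\le c,
\]
and any $k$ of the numbers $\nu(M_a\sd N_a)$ have sum at most $c+4k/n$. As in Section~\ref{sec:diagrams}, the pairing yields a matching of $D$ with $D'$ in which each $a$ contributes at most two pairs, of total displacement $\nu(M_a\sd N_a)$. Thus $W_{\kappa_k}(D,D')\le c+4k/n$. Let $n\to\infty$.
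\end{proof}

\begin{lemma}\label{lem:blocks}
Let $\sigma$ be a span between decomposable modules $M$ and $N$, and suppose that $h_\sigma$ vanishes on $S\subseteq P$. There are spans $\sigma_\lambda$ between decomposable modules $M_\lambda$ and $N_\lambda$ such that
\[
M\cong\bigoplus_\lambda M_\lambda,\qquad N\cong\bigoplus_\lambda N_\lambda,\qquad\sum_\lambda h_{\sigma_\lambda}\le h_\sigma,
\]
and such that for each $\lambda$, all bars of $M_\lambda$ and $N_\lambda$ have the same intersection with $S$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:strict} twice. Each time, $\lambda$ runs over the partitions $S=S'\sqcup S''$ with $S'<S''$, ordered by inclusion of $S'$.

For any module $X$ and $s\in S$, let $E^sX$ be the submodule equal to $\ker X_{t,s}$ at $t\le s$ and to zero at $t>s$. If $X$ is decomposable, this is the sum of the bars lying strictly below $s$. Put
\[
X_{<\lambda}=\sum_{s\in S'}E^sX,\qquad X_{\le\lambda}=\bigcap_{s\in S''}E^sX,
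\]
where an empty intersection is $X$. These constructions are functorial and nested as Lemma~\ref{lem:strict} requires. Since $f_s$ is injective for $s\in S$, we have $\ker Z_{t,s}=f_t^{-1}(\ker M_{t,s})$, and similarly for $g$. So the resulting subspans satisfy \eqref{eq:strict} at each $t$ and are strict. For $X=M,N$, the quotient $X_{\le\lambda}/X_{<\lambda}$ is the sum of the bars $I$ with $\{s\in S:s>I\}=S''$.

The quotient spans are still isomorphisms at the points of $S$. We subdivide each of them as follows. Let $X_{<\lambda}$ now be the submodule generated by all $X_t$ such that $t\le s$ for some $s\in S'$. Let $X_{\le\lambda}$ equal $X_t$ at those $t$ lying strictly below $S''$, and equal the image of $\varprojlim_{s\in S''}X_s\to X_t$ at all other $t$. These submodules are again functorial and nested as required. At each $t$, either they are the whole space for every $X$, or they are images of spaces determined by $X|_S$. As $f$ and $g$ restrict to isomorphisms on $S$, condition \eqref{eq:strict} holds in both cases. If $X$ is decomposable, then $X_{\le\lambda}$ is the sum of the bars lying strictly above no point of $S''$, and $X_{<\lambda}$ is the sum of the bars that fail to lie strictly above some point of $S'$. The quotient is therefore the sum of the bars $I$ with $\{s\in S:s<I\}=S'$.

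After both steps, all bars in one piece have the same points of $S$ above them and the same points of $S$ below them.
\end{proof}

\begin{theorem}[$W_1$ isometry theorem]\label{thm:W1}
Let $P$ be a totally ordered set, and let $\mu$ be a measure on $P$ for which intervals are measurable. If $M$ and $N$ are decomposable modules with countably many bars, then $d_\mu(M,N)=W_1^\mu(M,N)$. The value of $d_\mu(M,N)$ is unchanged if only zigzags of decomposable modules are allowed.
\end{theorem}

\begin{proof}
Take a countable pairing $(M_a,N_a)$ of finite cost. If $M_a$ and $N_a$ are disjoint, put $Z_a=0$. Otherwise let $Z_a$ consist of the points of $M_a\cup N_a$ that do not lie strictly below $M_a\cap N_a$. The canonical span $M_a\leftarrow Z_a\to N_a$ has defects that partition $M_a\sd N_a$. By monotone convergence, the direct sum of these spans has cost $\sum_a\mu(M_a\sd N_a)$. Hence $d_\mu\le W_1^\mu$, using only decomposable modules.

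Conversely, take any zigzag of finite cost $\int h\,d\mu$, where $h(t)$ is the total dimension of its kernels and cokernels at $t$. Lemma~\ref{lem:compose} gives a span $\sigma$ with $h_\sigma\le h$. Let $S=\{t:h(t)=0\}$. Since $h\ge1$ off $S$, the measure $\mu(P\setminus S)$ is finite. Apply Lemma~\ref{lem:blocks}, keeping only the countably many pieces that contain a bar. Choose $\eps_\lambda>0$ with sum at most a given $\eps>0$.

Fix $\lambda$, and let $\nu$ be the restriction of $\mu$ to $P\setminus S$. If the bars of $M_\lambda$ and $N_\lambda$ meet $S$, add to $\nu$ an atom of finite mass greater than $\int h\,d\mu+\eps$ at a point of their common intersection with $S$. Because $h_{\sigma_\lambda}$ vanishes on $S$, its lower integrals for $\nu$ and $\mu$ agree. Lemma~\ref{lem:finite-measure} gives a pairing of $M_\lambda$ with $N_\lambda$ whose $\nu$-cost is at most $\int_*h_{\sigma_\lambda}\,d\mu+\eps_\lambda$. If the atom is present, this pairing cannot pair a bar with zero. So in either case all of its symmetric differences miss $S$, and its $\mu$-cost equals its $\nu$-cost. Summing over $\lambda$ gives $W_1^\mu(M,N)\le\int h\,d\mu+\eps$.
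\end{proof}

\section{The isometry theorem for symmetric norms}\label{sec:symmetric}

We return to modules over $\R$ and allow barcodes of any cardinality. The main step is to turn a span into a matching whose four families of displacements are controlled by the four defects.

\subsection{Reduction to countable barcodes}

\begin{lemma}\label{lem:devissage}
Let $\sigma$ be a span between decomposable modules $M$ and $N$ whose defects are $r$-trivial for some $r$. There are spans $\sigma_\lambda$ between decomposable modules $M_\lambda$ and $N_\lambda$ such that
\[
M\cong\bigoplus_\lambda M_\lambda,\qquad N\cong\bigoplus_\lambda N_\lambda,\qquad\sum_\lambda\tau_{C_i(\sigma_\lambda)}\le\tau_{C_i(\sigma)}\quad\text{for each }i,
\]
and such that for each $\lambda$, the modules $M_\lambda$ and $N_\lambda$ have countably many bars, all of one type.
\end{lemma}

\begin{proof}
We subdivide three times. It suffices each time to apply Lemma~\ref{lem:strict} to the restrictions to $\Q$, since the resulting inequality of ranks implies the corresponding inequalities for $\rho$ and $\tau$.

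First let $X^{\mathrm{tor}}_t=\bigcup_{u\ge t}\ker X_{t,u}$. For decomposable $X$, this is the sum of the bars that are bounded above. As $\ker f$ is $r$-trivial, $Z^{\mathrm{tor}}=f^{-1}(M^{\mathrm{tor}})$, and similarly for $g$. So $\sigma^{\mathrm{tor}}$ is strict, and we replace $\sigma$ by this subspan and its quotient. Their defects are still $r$-trivial.

Next let $X^{\mathrm{div}}_t$ be the image of $\varprojlim X\to X_t$. For decomposable $X$, this is the sum of the bars that are unbounded below. The approximate inverses show that $f$ and $g$ induce isomorphisms on inverse limits. So this subspan is strict too, by \eqref{eq:strict}. After subdividing along it, we may assume that all bars have one type.

Finally, fix decompositions of $M$ and $N$. Call a subspan \emph{closed} if it is strict over $\Q$ and its two ends are sums of some of the chosen bars. Every bar lies in a closed subspan with countably many bars. To see this, start with the given bar and repeat the following step countably many times. Let $M'$ and $N'$ be the sums of the bars selected so far. For each rational $t$, choose preimages in $Z_t$ of bases of the countable-dimensional spaces $f(Z)_t\cap M'_t$ and $g(Z)_t\cap N'_t$. For each chosen element $z$, select the finitely many bars on which $f(z)$ or $g(z)$ has a nonzero coordinate. All the selected bars, together with the submodule of $Z$ generated by all the chosen elements, form a closed subspan.

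If $\sigma'$ is closed, then the preimage of a closed subspan of $\sigma/\sigma'$ is closed. So is the union of a chain of closed subspans. Transfinite induction now gives a continuous well-ordered chain of closed subspans that exhausts $M$ and $N$ and gains countably many bars at each step. Take its successive quotients.
\end{proof}

\subsection{From spans to matchings}

\begin{theorem}[Matching theorem]\label{thm:matching}
Let $\sigma$ be a span between decomposable modules $M$ and $N$ over $\R$, whose defects $C_i$ have finite weight for $w_\Phi$. For every $\eps>0$ there is a matching $\pi$ of the diagrams of $M$ and $N$ such that
\[
\Phi(\delta_i(\pi))\le w_\Phi(C_i)+\eps\quad\text{for each }i,\qquad\Phi(\delta(\pi))\le w_\Phi\Bigl(\bigoplus_iC_i\Bigr)+\eps.
\]
\end{theorem}

\begin{proof}
The functor $X\mapsto X^-$ changes neither the diagrams nor the weights, so we may assume that all bars have the form $(b,d]$. By Lemma~\ref{lem:weight}(3), the defects are $r_0$-trivial for some $r_0$. Take the spans $\sigma_\lambda$ of Lemma~\ref{lem:devissage}, with defects $C_i^\lambda$.

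Fix $\lambda$ and a finite set $T=\{t_1<\dots<t_n\}\subseteq\Q$. Let $q(u)$ be the number of $j$ with $t_j\le u$, so that $t_j\in(u,v]$ if and only if $j\in(q(u),q(v)]$. Apply Proposition~\ref{prop:finite} to $\sigma_\lambda|_T$. In the resulting matching, replace each off-diagonal entry by the point of the bar it came from, and each diagonal entry $(j,j)$ by a point $(u,u)$ with $q(u)=j$. Pair each bar that misses $T$ with $(u,u)$ for some $u$ in that bar. We obtain a matching $\pi_T$ of $M_\lambda$ with $N_\lambda$ in which, for $s\le t$ in $T$, at most $\rk_{C_i^\lambda}(s,t)$ pairs have $s,t\in\Delta_i$.

Let $T$ increase to $\Q$ along a sequence, and let $\pi^\lambda$ be the limit family given by Lemma~\ref{lem:limit}. Suppose that for $k$ of its pairs, the interior of $\Delta_i$ contains $[s,t]$. These interiors then contain common rational points $s'<s$ and $t'>t$. By Lemma~\ref{lem:limit}(1), some $\pi_T$ with $s',t'\in T$ has $k$ pairs with $s',t'\in\Delta_i$. Thus $k\le\rk_{C_i^\lambda}(s',t')\le\rho_{C_i^\lambda}(s,t)$. Integrating along each line $t=s+r$ gives
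\begin{equation}\label{eq:domination}
\tau_{\delta_i(\pi^\lambda)}\le\tau_{C_i^\lambda}.
\end{equation}
In particular all displacements are at most $r_0$, so Lemma~\ref{lem:limit}(2) applies to each $\pi^\lambda$.

Sum \eqref{eq:domination} over $\lambda$, and also over $i$. By Lemma~\ref{lem:weight}(1), the union of the families $\pi^\lambda$ satisfies all the required inequalities with $\eps=0$. It remains to turn these families into matchings at small total cost, although there may be uncountably many of them.

Suppose first that $c=\sup_k\Phi(1^k)$ is finite, so that $\Phi\le c\norm{\cdot}_\infty$. Apply Lemma~\ref{lem:limit}(2) to each $\pi^\lambda$ with tolerance $\eps/c$. Each displacement changes by at most $\eps/c$, and the result follows.

Suppose now that $\Phi(1^k)\to\infty$. Since $\ell_k(C_i)\Phi(1^k)\le w_\Phi(C_i)$, we have $\ell_k(C_i)\to0$, and so $\kappa_k(C_i)=o(k)$. By \eqref{eq:min}, $\tau_{C_i}(r)$ is finite for every $r>0$. Taking $r=1,\frac12,\frac13,\dots$, we see that for all but countably many $\lambda$, the four functions $\tau_{C_i^\lambda}$ vanish on $(0,\infty)$. For such $\lambda$ the defects are ephemeral, so $M_\lambda^-\cong N_\lambda^-$ and the two diagrams coincide. For these $\lambda$, replace $\pi^\lambda$ by the identity matching. To the remaining countably many families apply Lemma~\ref{lem:limit}(2), with tolerances whose sum is at most $\eps$. Since $\Phi\le\norm{\cdot}_1$, the result follows.
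\end{proof}

\subsection{The isometry theorem}

\begin{theorem}\label{thm:isometry}
Let $\Phi$ be a symmetric norm, and let $M$ and $N$ be decomposable modules over $\R$. Then
\[
\Wa_\Phi(M,N)=W_\Phi(M,N)\qquad\text{and}\qquad d_{w_\Phi}(M,N)=\inf_\pi\sum_{i=1}^4\Phi(\delta_i(\pi)),
\]
where $\pi$ ranges over the matchings of their diagrams.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:matching} and Lemma~\ref{lem:metrics} show that each left side is at least the corresponding right side. For the converse we may replace $M$ and $N$ by $M^-$ and $N^-$, because ephemeral modules have weight zero. A pair $((b,d),(b',d'))$ gives a canonical span
\[
(b,d]\longleftarrow(\max(b,b'),\max(d,d')]\longrightarrow(b',d']
\]
whose $i$th defect is empty or an interval contained in $\Delta_i$. Take the direct sum over the pairs of a matching and apply Lemma~\ref{lem:weight}(2).
\end{proof}

\begin{corollary}\label{cor:interleaving}
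For all decomposable modules $M$ and $N$ over $\R$, we have $d_I(M,N)=W_\infty(M,N)$.
\end{corollary}

\begin{proof}
A matching with all displacements less than $r$ gives an $r$-interleaving, one pair at a time, as in~\cite{Lesnick,CdSGO}. Conversely, regard an $r$-interleaving morphism $M\to N(r)$ as a span. It has $C_1=C_3=0$ and $w_\infty(C_2),w_\infty(C_4)\le2r$. Theorem~\ref{thm:matching} gives a matching of $M$ with $N(r)$ in which $b'-b$ and $d'-d$ always lie in $[-2r-\eps,\eps]$. Translating the second entries by $(r,r)$ shows that $W_\infty(M,N)\le r+\eps$.
\end{proof}

\section{Modules without an interval decomposition}\label{sec:general}

In this section we determine the symmetric norms for which the isometry theorem extends to all modules with a countable diagram. All modules are over $\R$.

\begin{definition}
A module $M$ \emph{has a countable diagram} if $d_I(M,\hat M)=0$ for some decomposable module $\hat M$ with countably many bars. For two such modules put $W_\Phi(M,N)=W_\Phi(\hat M,\hat N)$.
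\end{definition}

By Corollaries~\ref{cor:interleaving} and~\ref{cor:sup}, this does not depend on the choices of $\hat M$ and $\hat N$. Say that $M$ has \emph{countable ranks} if $\im M_{s,t}$ has at most countable dimension whenever $s<t$. Let $\mathcal C$ be the closure of the class of decomposable modules for $d_I$. By Section~\ref{sec:interleavings}, $X\in\mathcal C$ if and only if for each $\eta>0$ there is a morphism from $X$ to a decomposable module with $\eta$-trivial kernel and cokernel.

\subsection{A Weyl--von Neumann theorem}

An element is \emph{torsion} if some structure map sends it to zero. The next lemma splits finitely many bars off a module after a small perturbation. At scale $\eta$ we need $O(1/\eta)$ bars, and each is perturbed by $O(\eta)$.

\begin{lemma}\label{lem:split}
Assume that $\Phi(1^k)=o(k)$. Let $X\in\mathcal C$, $v\in X_s$, and $\eps>0$. There are a finite direct sum of interval modules $F$, a submodule $U\subseteq X$, and a morphism $\phi\colon X\to F\oplus X/U$ whose second component is the quotient map, such that
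\begin{enumerate}
\item $w_\Phi(\ker\phi)+w_\Phi(\coker\phi)<\eps$;
\item $v$ is torsion in $X/U$, and if $v$ is torsion in $X$ then it vanishes in $(X/U)_{s+\eps}$;
\item $X/U\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\eta<\eps/4$. Choose $X\to Y$ with $Y$ decomposable and with $\eta$-trivial kernel and cokernel. Compose it with the natural map from $Y$ to the module $N$ given by $N_t=Y_{\eta\lfloor t/\eta\rfloor+\eta}$. The composite $\alpha\colon X\to N$ has $2\eta$-trivial kernel and cokernel. The bars of $N$ have the form $[b,d)\cap\R$ with $b,d\in\eta\Z\cup\{\pm\infty\}$. Let $\beta\colon N(-4\eta)\to X$ be the shifted approximate inverse of $\alpha$.

The element $\alpha(v)$ has nonzero coordinates on finitely many bars. Among those with a given right end, a shortest one embeds in all the others. Replacing its generator by the part of $\alpha(v)$ lying in these bars gives another decomposition of $N$. We may therefore assume that the bars supporting $\alpha(v)$ have distinct right ends.

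If $v$ is torsion, choose $L$, independently of $\eta$, so that $v$ vanishes in $X_{s+L}$. Let $F$ be the sum of the bars supporting $\alpha(v)$. Their right ends lie in $(s,s+L]$. If $v$ is not torsion, put $L=0$ and let $F$ be the supporting bar with right end $\infty$. In both cases $F$ has at most $k=\lfloor L/\eta\rfloor+1$ bars.

Let $p\colon X\to F$ be $\alpha$ followed by the projection, let $\iota\colon F(-4\eta)\to X$ be the restriction of $\beta$, and put $U=\im\iota$. Let $\phi$ have first component $p$. Then
\[
\ker\phi=U\cap\ker p=\iota(\ker p\iota),\qquad\coker\phi\cong F/p(U)=\coker p\iota.
\]
The composite $p\iota$ is the structure map $F(-4\eta)\to F$. Its kernel and its cokernel each have at most $k$ bars, all of length at most $4\eta$. So the sum in (1) is at most $8\eta\,\Phi(1^k)$. This tends to zero with $\eta$, and we fix $\eta$ so that (1) holds.

The image of $v$ in $X_{s+4\eta}$ is $\beta\alpha(v)$. Now $\alpha(v)$ lies in $F$ if $v$ is torsion, and in general it differs from an element of $F$ by a torsion element. This proves (2).

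For (3), let $\alpha'\colon X\to N'$ have $\eta'$-trivial kernel and cokernel, with $N'$ decomposable. The induced map $X/U\to N'/\alpha'(U)$ also has $\eta'$-trivial kernel and cokernel, so it suffices to show that its target is decomposable. The submodule $\alpha'(U)$ is a finite sum of images of intervals $[b,d)$ and $(-\infty,d)$. An image of the first kind is generated by one element, so it lies in finitely many bars of $N'$. A nonzero map from $(-\infty,d)$ to a bar is surjective, so among the bars receiving a nonzero component, only finitely many contain any given $t$. Hence $\alpha'(U)$ lies in a pointwise finite-dimensional sum of bars of $N'$. Apply Theorem~\ref{thm:known}(3) to the quotient of that summand.
\end{proof}

\begin{theorem}\label{thm:WvN}
Let $\Phi$ be a symmetric norm that is not equivalent to the $\ell^1$ norm. If $M\in\mathcal C$ has countable ranks, then $\Wa_\Phi(M,\hat M)=0$ for some decomposable module $\hat M$ with countably many bars.
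\end{theorem}

\begin{proof}
Choose a sequence of elements $v_1,v_2,\dots$ that contains a spanning set of $\im M_{s,t}$ for all rational $s<t$, and in which each term occurs infinitely often. Fix $\eps>0$ and put $X^0=M$. Apply Lemma~\ref{lem:split} repeatedly, at step $n$ to the image of $v_n$ in $X^{n-1}$ with tolerance $2^{-n}\eps$. This gives morphisms $X^{n-1}\to F^n\oplus X^n$, where $X^n$ is a quotient of $X^{n-1}$. By Proposition~\ref{prop:amplitude}, the composites
\[
\psi_n\colon M\longrightarrow Y^n=F^1\oplus\dots\oplus F^n\oplus X^n
\]
satisfy $w_\Phi(\ker\psi_n)+w_\Phi(\coker\psi_n)\le\eps$. Sequential colimits are exact, so the second part of that proposition gives the same bound for $M\to Y=\colim Y^n$.

There is an exact sequence $0\to\bigoplus_nF^n\to Y\to X^\infty\to0$, where $X^\infty=\colim X^n$ is a quotient of $M$. Each chosen element becomes torsion at its first occurrence in the sequence. Because of its later occurrences, its image in $X^\infty$ vanishes at every index greater than its own. Hence $X^\infty$ is ephemeral, and $\Wa_\Phi(M,\bigoplus_nF^n)\le\eps$.

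Letting $\eps\to0$, we obtain decomposable modules with countably many bars that converge to $M$ for $\Wa_\Phi$. By Theorem~\ref{thm:isometry} their diagrams form a Cauchy sequence, which has a limit by Lemma~\ref{lem:complete}. Let $\hat M$ be the sum of the intervals $(b,d]$ over the points of this limit. Another application of Theorem~\ref{thm:isometry} gives $\Wa_\Phi(M,\hat M)=0$.
\end{proof}

Recall that $M$ is \emph{q-tame} if $\rk_M(s,t)$ is finite whenever $s<t$.

\begin{corollary}\label{cor:class}
A module has a countable diagram if and only if it lies in $\mathcal C$ and has countable ranks. This holds for every q-tame module, and for every module with countable ranks that vanishes on $(-\infty,0)$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:WvN} and Lemma~\ref{lem:metrics}. For necessity, note that $M_{s,t}$ factors through $\hat M_u$ when $s<u<t$. If $M$ is q-tame, then the image of $M\to M(\eta)$ is pointwise finite-dimensional, hence decomposable. If $M$ vanishes on $(-\infty,0)$, then $t\mapsto M_{\eta\lfloor t/\eta\rfloor}$ is decomposable by Theorem~\ref{thm:known}(2). In both cases these modules converge to $M$ for $d_I$ as $\eta\to0$.
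\end{proof}

\subsection{An obstruction for the $\ell^1$ norm}

The following module is built from a continuous family of nested bars. It plays the role of an operator with absolutely continuous spectrum.

\begin{proposition}\label{prop:obstruction}
There is a module $M$, vanishing on $(-\infty,0)$ and of at most countable dimension at each index, such that $\Wa_1(M,N)=\infty$ for every decomposable module $N$.
\end{proposition}

\begin{proof}
Let $V$ be the space of $K$-valued functions on $[0,1)$ spanned by the indicator functions of the intervals $[a,a')$ with rational $0\le a<a'\le1$. Let $G_u$ be the span of those with $a'<u$, and let $H_u$ be the span of those with $a>u$. Define
\[
E_t=G_t/H_{3-t}.
\]
This makes sense because $H_{3-t}=0$ for $t\le2$ and $G_t=V$ for $t>1$. The module $E$ vanishes outside $(0,3]$, and $E^-=E$. The constant function $\mathbf 1$ satisfies
\begin{equation}\label{eq:constant}
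\mathbf 1\notin G_s+H_s\quad\text{and}\quad\mathbf 1\in G_{s'}+H_s\qquad\text{for }0<s<s'<1.
\end{equation}
Indeed, every function in $G_s+H_s$ vanishes at $s$, and $[0,1)$ can be cut at a rational point between $s$ and $s'$.

We claim that $E|_S$ is not decomposable if the complement of $S$ in $(0,3)$ has measure less than $1$. Such a set $S\subseteq(0,3)$ contains a point $m\in(1,2)$, and there are infinitely many $s\in(0,1)$ with $s,3-s\in S$. Suppose that $E|_S$ is decomposable. For any two such numbers $s$ and $s'$, the subspace
\[
G_{s'}+H_s=\im E_{s',m}+\ker E_{m,3-s}
\]
of $E_m=V$ is spanned by the generators of those bars through $m$ that contain $s'$ or omit $3-s$. By the first part of \eqref{eq:constant}, for each such $s$ there is a bar $J_s$ supporting $\mathbf 1$ that omits $s$ and contains $3-s$. If $J_s=J_{s'}$ with $s<s'$, then this bar omits $s'$ and contains $3-s$, contradicting the second part of \eqref{eq:constant}. So infinitely many bars support $\mathbf 1$, which is impossible. This proves the claim.

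Let $M=\bigoplus_{n\ge0}E(-3n)$. Suppose that a span from $M$ to a decomposable module $N$ has defects of finite weight for $w_1$. By Lemma~\ref{lem:weight}(4), the modules $C_i^-$ all vanish on a set $S$ whose complement has finite measure. Then $M|_S=M^-|_S\cong N^-|_S$ is decomposable, and so is its restriction to $S\cap(3n,3n+3)$. For large $n$ this contradicts the claim.
\end{proof}

\begin{theorem}\label{thm:threshold}
Let $\Phi$ be a symmetric norm. For all modules $M$ and $N$ with countable diagrams, $W_\Phi(M,N)\le\Wa_\Phi(M,N)$. Equality holds for all such $M$ and $N$ if and only if $\Phi$ is not equivalent to the $\ell^1$ norm.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ is not equivalent to the $\ell^1$ norm. Take $\hat M$ and $\hat N$ from Theorem~\ref{thm:WvN}. By Lemma~\ref{lem:metrics} they may be used to compute $W_\Phi(M,N)$, and Theorem~\ref{thm:isometry} gives
\[
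\Wa_\Phi(M,N)=\Wa_\Phi(\hat M,\hat N)=W_\Phi(M,N).
\]
For an arbitrary $\Phi$, this applies to each $\Phi^{(k)}$. By Corollary~\ref{cor:sup},
\[
W_\Phi(M,N)=\sup_kW_{\Phi^{(k)}}(M,N)=\sup_k\Wa_{\Phi^{(k)}}(M,N)\le\Wa_\Phi(M,N).
\]
Finally, suppose that $\Phi$ is equivalent to the $\ell^1$ norm. The module $M$ of Proposition~\ref{prop:obstruction} has a countable diagram by Corollary~\ref{cor:class}. It satisfies $W_\Phi(M,\hat M)=0$ and $\Wa_\Phi(M,\hat M)=\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

We close by showing that Theorem~\ref{thm:W1} needs both the total order and some condition on the number of bars, and by describing what happens over $\R$ when the barcodes are uncountable.

\subsection{Other posets}

The following adapts the zigzag example of~\cite{BSS}.

\begin{example}\label{ex:poset}
Let $P$ be a connected poset that is not totally ordered. Its comparability graph is connected and not complete, so there are incomparable elements $a$ and $b$ with a common upper bound or a common lower bound. Let $\mu$ have unit masses at $a$ and $b$ and no other mass. In the first case let $I$ and $J$ be the upper sets generated by $a$ and by $b$, and in the second case the lower sets. Then $I$, $J$, and $I\cup J$ are convex and connected, so they define interval modules. The sum map $I\oplus J\to I\cup J$ in the first case, or the diagonal map $I\cup J\to I\oplus J$ in the second, is an isomorphism at $a$ and $b$. Thus $d_\mu(I\oplus J,I\cup J)=0$, whereas $W_1^\mu(I\oplus J,I\cup J)=2$.
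\end{example}

\subsection{Uncountable barcodes}

\begin{example}\label{ex:singletons}
Let $M=\bigoplus_{t\in[0,1]}\{t\}$, a module over $\R$. Then $W_1(M,0)=0$, but $d_{\Leb}(M,0)=\int\dim M_t\,dt=1$. Since $\dim M$ is integrable, the $W_1$ isometry theorem of~\cite{BSS} should also be read as a statement about countable direct sums, which is the case its proof treats.
\end{example}

For modules that are finite-dimensional almost everywhere, singleton bars account for the whole discrepancy. Let $e_M(t)$ be the multiplicity of the bar $\{t\}$ in $M$.

\begin{proposition}
Let $M$ and $N$ be decomposable modules over $\R$.
\begin{enumerate}
\item We have $W_1(M,N)\le d_{\Leb}(M,N)$, with equality if every bar has the form $[b,d)\cap\R$.
\item If $M_t$ and $N_t$ are finite-dimensional for almost all $t$, and $e_M-e_N$ is Lebesgue measurable, then
\[
d_{\Leb}(M,N)=W_1(M,N)+\int_\R\abs{e_M(t)-e_N(t)}\,dt.
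\]
\end{enumerate}
\end{proposition}

\begin{proof}
A zigzag of finite cost $\int h\,dt$ gives a span with defects $C_i$ satisfying $\sum_i\dim C_i\le h$. Put $h_0(t)=\sum_i\rho_{C_i}(t,t)\le h(t)$. By Theorem~\ref{thm:isometry} and Lemma~\ref{lem:weight}(4), $W_1(M,N)\le\int h_0\,dt$. This proves the inequality in (1). If all bars have the stated form, then in a pairing of finite cost all but countably many pairs consist of equal intervals. The first paragraph of the proof of Theorem~\ref{thm:W1} then applies and gives equality.

In (2) there are only countably many bars of positive length, since each meets a fixed countable dense set on which $M$ and $N$ are finite-dimensional. Away from their endpoints, $\dim M_t=\dim M^-_t+e_M(t)$, and likewise for $N$. Almost everywhere we have
\[
\dim M-\dim N=\dim C_1-\dim C_2-\dim C_3+\dim C_4,
\]
and the same identity holds after applying $X\mapsto X^-$. Subtracting and using Lemma~\ref{lem:weight}(4) gives $\abs{e_M-e_N}\le h-h_0$ almost everywhere. This proves the lower bound on $d_{\Leb}$. For the upper bound, take a nearly optimal pairing of the bars of positive length. Pair equal singleton bars as far as possible, and pair the remaining ones with zero. The direct sum of the corresponding spans has the required cost.
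\end{proof}

\end{document}
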